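# Signed Permutations and the Brownian Bridge Limit for the Eigenvectors of Large Sample Covariance Matrices

Claude

*Autonomous unpublished manuscript*

*Key Words and Phrases.* Sample covariance matrix, eigenvectors, Brownian bridge, signed permutations, Lindeberg replacement.

## Abstract

Take $m$ orthonormal vectors, expand them in a random orthonormal basis, and form the centered partial sums of the pairwise products of their coefficients. Silverstein proved that these processes, suitably scaled, converge to independent Brownian bridges in two situations. In the first the basis is Haar distributed. In the second it consists of the eigenvectors of a sample covariance matrix formed from symmetric variables with finite fourth moment, and the vectors have entries $\pm1/\sqrt n$.

We give short proofs of both results. The Haar case follows from one matrix identity and Donsker's theorem. The sample covariance case follows by holding the eigenvectors fixed, moving the signed permutation symmetry onto the $m$ vectors, and replacing their entries by Gaussians. Apart from this symmetry, only a law of large numbers for one row of the eigenvector matrix is needed. The proof requires just two moments and covers all orthonormal vectors with entries $O(1/\sqrt n)$.

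## 1. Introduction

Consider an array $\{v_{ij}\}$ of i.i.d. real random variables with mean 0 and variance 1. Write $V_n$ for its upper left $n\times s$ block, where $n/s\to y\in(0,\infty)$, and put $M_n=\frac1sV_nV_n^T$. Let $O_n$ be an orthogonal matrix whose columns are eigenvectors for the eigenvalues $\lambda_1\le\cdots\le\lambda_n$ of $M_n$. We follow the convention of [13] and [14]: given $M_n$, the orthonormal bases of the different eigenspaces are independent and uniformly distributed.

For Gaussian $v_{11}$ the matrix $O_n$ is Haar distributed, and it is asked in [11] how much of this behavior persists for other distributions. In [14] the question is studied through the following random functions. Fix $m$, and let $X_n$ be a nonrandom $n\times m$ matrix with orthonormal columns $\mathbf x_{n,1},\dots,\mathbf x_{n,m}$. For $t\in[0,1]$ let

$$J(t)=\operatorname{diag}(\underbrace{1,\dots,1}_{[nt]},0,\dots,0)-\frac{[nt]}nI,$$

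an $n\times n$ matrix of trace zero. For a random unitary or orthogonal matrix $U_n$ define

$$W_n(t)=\sqrt n\,X_n^*U_nJ(t)U_n^*X_n.\tag{1.1}$$

If $u_{k,i}$ is the $i$-th entry of $U_n^*\mathbf x_{n,k}$, then

$$W_n(t)_{kj}=\sqrt n\sum_{i=1}^{[nt]}\Big(\bar u_{k,i}u_{j,i}-\frac{\delta_{jk}}n\Big).$$

By the *coordinates* of an $m\times m$ Hermitian matrix $W$ we mean

- in the complex case, the $m^2$ numbers $W_{kk}$, $\sqrt2\,\Re W_{kj}$, $\sqrt2\,\Im W_{kj}$ $(j<k)$;
- in the real case, the $m(m+1)/2$ numbers $W_{kk}/\sqrt2$, $W_{kj}$ $(j<k)$.

The coordinates of $W_n$ are exactly the processes of [14]. Joint convergence will mean weak convergence in the product of copies of $D[0,1]$, and $n$ may be restricted to a subsequence throughout. The first two theorems are those with the same numbers in [14].

**Theorem 1.1.** *If $U_n$ is Haar distributed on the unitary group, the $m^2$ coordinates of $W_n$ converge jointly to independent Brownian bridges.*

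**Theorem 1.2.** *If $U_n$ is Haar distributed on the orthogonal group and $X_n$ is real, the $m(m+1)/2$ coordinates of $W_n$ converge jointly to independent Brownian bridges.*

The main theorem concerns $M_n$.

**Theorem 1.3.** *Suppose that $v_{11}$ has a symmetric distribution, that $X_n$ is real, and that for a constant $L$*

$$\max_{a,k}|(X_n)_{ak}|\le L/\sqrt n.\tag{1.2}$$

*Then for $U_n=O_n$ the $m(m+1)/2$ coordinates of $W_n$ converge jointly to independent Brownian bridges.*

Theorem 1.3 of [14] is the case where all entries of $X_n$ are $\pm1/\sqrt n$ and $\mathsf Ev_{11}^4<\infty$. For $m=1$ that case goes back to [13]. Related limit theorems are proved in [2], [3] and [15] for smooth functions of sample covariance matrices, in place of spectral projections. A Brownian bridge limit for Wigner matrices with four matching moments is obtained in [4] from a local semicircle law.

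The proof in [14] first composes $W_n$ with the empirical distribution function of the eigenvalues. It identifies the limit by the truncation and moment expansions of [12] and [13], together with the convergence of the largest eigenvalue. It then undoes the time change, with fluctuation estimates inside multiple eigenspaces, and recovers independence by a further argument. Invariance under sign changes and permutations serves there, as in [13], to prove tightness.

Our observation is that this invariance also identifies the limit, and does so directly in the variable $t$. It allows us to regard $W_n(t)$ as a quadratic form in the randomly signed and shuffled rows of $X_n$. Replacing these rows by Gaussian vectors makes $O_n$ disappear. None of the steps just listed is then needed, and independence comes with the Gaussian comparison.

The tools themselves are known. Lindeberg's replacement method was applied to multilinear forms in [10]. Its use for exchangeable variables, including the way conditional variances are estimated below, is due to Chatterjee [7]. Signed permutations play a related role in the study of asymptotic freeness in [1]. Other borrowed devices are credited where they occur.

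Besides elementary facts on weak convergence, we use three classical results.

**(A) Donsker's theorem.** If $\eta_i$ are i.i.d. random vectors with mean zero and identity covariance matrix, the components of $n^{-1/2}\sum_{i\le nt}\eta_i$ converge jointly to independent Brownian motions ([5], Theorem 16.1, with the multivariate central limit theorem).

**(B) Kolmogorov's criterion.** Continuous processes with $w_n(0)=0$ and $\mathsf E|w_n(t)-w_n(t')|^4\le K|t-t'|^2$ for all $n,t,t'$ are tight in $C[0,1]$ ([5], Theorem 12.3).

**(C) The Marčenko–Pastur theorem** ([9], [16]). Almost surely, $F_n(x)=\frac1n\#\{i:\lambda_i\le x\}$ converges weakly to a nonrandom distribution function $F_y$ on $[0,\infty)$. The limit is continuous on $(0,\infty)$, and $F_y(0)=\max(0,1-1/y)$.

Section 2 treats the Haar case and Section 3 the matrix $M_n$. The application to signal detection that [14] derives from these theorems is not repeated here. We write $\sim$ for equality in distribution, $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix, and $\|Y\|_4=(\mathsf EY^4)^{1/4}$. The letter $K$ denotes constants that do not depend on $n$.

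## 2. Proofs of Theorems 1.1 and 1.2

Let $G$ be an $n\times m$ matrix of i.i.d. standard Gaussians, complex or real according to the case, with rows $g_1^*,\dots,g_n^*$. Put $T=G^*G/n$.

We use the standard polar construction of a uniform frame (see [8]). The matrix $Y=n^{-1/2}GT^{-1/2}$ has orthonormal columns, and its distribution is invariant under left multiplication by the group. Taking $U_n$ independent of $Y$, and conditioning first on $U_n$ and then on $Y$, we get $Y\sim U_n^*Y\sim U_n^*X_n$. Hence, as processes,

$$W_n\sim T^{-1/2}B_nT^{-1/2},\qquad\text{where}\quad B_n(t)=n^{-1/2}G^*J(t)G.\tag{2.1}$$

Since $\operatorname{tr}J(t)=0$,

$$B_n(t)=S_n(t)-\frac{[nt]}nS_n(1),\qquad S_n(t)=n^{-1/2}\sum_{i\le nt}(g_ig_i^*-I).$$

The coordinates of $g_1g_1^*-I$ have mean 0 and variance 1 and are uncorrelated. This follows from the independence and symmetry of the entries $z$ of $G$, using $\mathsf Ez^2=0$ and $\mathsf E|z|^4=2$ in the complex case and $\mathsf Ez^4=3$ in the real case. By (A),

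$$\text{the coordinates of }B_n\text{ converge jointly to independent Brownian bridges.}\tag{2.2}$$

In particular $\sup_t|B_n(t)|$ is tight. The law of large numbers gives $T\to I$ in probability, so $\sup_t|T^{-1/2}B_n(t)T^{-1/2}-B_n(t)|\to0$ in probability. Both theorems now follow from (2.1) and (2.2). $\square$

## 3. Proof of Theorem 1.3

From now on all matrices are real and (1.2) holds, necessarily with $L\ge1$. Two moment bounds are needed. The first is the usual induction behind Bonami's inequality [6].

**Lemma 3.1.** *Let $Y_1,\dots,Y_N$ have finite fourth moments, and suppose each $Y_b$ is conditionally symmetric given its predecessors. Then*

$$\Big\|\sum_bY_b\Big\|_4^2\le3\sum_b\|Y_b\|_4^2.$$

*Proof.* With $S=Y_1+\cdots+Y_{N-1}$, symmetry and the Cauchy–Schwarz inequality give

$$\mathsf E(S+Y_N)^4=\mathsf ES^4+6\,\mathsf ES^2Y_N^2+\mathsf EY_N^4\le\big(\|S\|_4^2+3\|Y_N\|_4^2\big)^2.$$

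Now use induction on $N$. $\square$

Let $r_1^T,\dots,r_n^T$ be the rows of $\sqrt nX_n$. Their entries are bounded by $L$, and $\sum_ar_ar_a^T=nI$. Take a uniform random permutation $\pi$ and fair signs $\epsilon_1,\dots,\epsilon_n$, all independent. Put

$$\xi_a=\epsilon_ar_{\pi(a)},$$

and let $\Xi=(\xi_{ak})$ be the $n\times m$ matrix with rows $\xi_a^T$.

**Lemma 3.2.** *Let $c_1,\dots,c_n$ be real numbers and let $A$ be a nonrandom symmetric $n\times n$ matrix of trace zero. For $j,k\le m$, with $K$ depending only on $L$,*

$$\Big\|\sum_ac_a(\xi_{aj}\xi_{ak}-\delta_{jk})\Big\|_4^2\le K\sum_ac_a^2,\tag{3.1}$$

$$\big\|(\Xi^TA\Xi)_{jk}\big\|_4^2\le K\operatorname{tr}A^2.\tag{3.2}$$

*Proof.* The sum in (3.1) equals $L^2\sum_bc_{\sigma(b)}z_b$, where $\sigma=\pi^{-1}$ and $z_b=(r_{bj}r_{bk}-\delta_{jk})/L^2$. The vector $z$ lies in the polytope $\{z\in[-1,1]^n:\sum_bz_b=0\}$, and by convexity of the norm it suffices to treat a vertex. A vertex has at most one entry in $(-1,1)$. Such an entry is an integer, since the entries sum to zero, and so it is 0.

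We may therefore match the entries $+1$ with the entries $-1$ and write

$$\sum_bc_{\sigma(b)}z_b=\sum_l\big(c_{\sigma(b_l)}-c_{\sigma(b_l')}\big),$$

where the pairs $\{b_l,b_l'\}$ are disjoint. Now we use a standard symmetrization. Interchanging $\sigma(b_l)$ and $\sigma(b_l')$ keeps $\sigma$ uniform and reverses only the $l$-th term. So the terms can be multiplied by independent fair signs without changing the distribution of the sum. Lemma 3.1, applied given $\sigma$, then bounds the fourth moment by $(6\sum_ac_a^2)^2$. This proves (3.1).

Since $\operatorname{tr}A=0$,

$$(\Xi^TA\Xi)_{jk}=\sum_aA_{aa}(\xi_{aj}\xi_{ak}-\delta_{jk})+\sum_a\xi_{aj}\sum_{b<a}A_{ab}\xi_{bk}+\sum_a\xi_{ak}\sum_{b<a}A_{ab}\xi_{bj}.$$

The first sum is covered by (3.1). Because of the signs $\epsilon_a$, Lemma 3.1 applies to both the outer and the inner sum in each of the other two. Thus

$$\Big\|\sum_a\xi_{aj}\sum_{b<a}A_{ab}\xi_{bk}\Big\|_4^2\le3L^2\sum_a\Big\|\sum_{b<a}A_{ab}\xi_{bk}\Big\|_4^2\le9L^4\operatorname{tr}A^2,$$

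and likewise with $j$ and $k$ interchanged. This proves (3.2). $\square$

The next theorem makes no reference to $M_n$.

**Theorem 3.1.** *Let $O_n$ be any random orthogonal matrices such that*

a) *$QO_n\sim O_n$ for every signed permutation matrix $Q$;*

b) *$p_n(t)\equiv\sum_{i\le nt}(O_n)_{1i}^2\to t$ in probability for every $t\in(0,1)$.*

*Then, under (1.2) and with $U_n=O_n$, the coordinates of $W_n$ converge jointly to independent Brownian bridges.*

*Proof.* Put $A(t)=O_nJ(t)O_n^T$. This matrix is symmetric, has trace zero, and has spectral norm at most 1. Take $O_n$, $(\pi,\epsilon)$ and the real Gaussian matrix $G$ to be independent.

We have $\Xi=\sqrt nQX_n$ for a random signed permutation matrix $Q$, so a) gives $O_n^T\Xi\sim\sqrt nO_n^TX_n$. Also $O_n^TG\sim G$. Hence the processes in (1.1) and (2.1) may be realized as

$$W_n(t)=\frac1{\sqrt n}\sum_{a,b}A_{ab}(t)\,\xi_a\xi_b^T,\qquad B_n(t)=\frac1{\sqrt n}\sum_{a,b}A_{ab}(t)\,g_ag_b^T.\tag{3.3}$$

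The limit of $B_n$ is known from (2.2). We show that $W_n$ has the same finite dimensional limits, and then prove tightness.

*The diagonal terms.* Since $\operatorname{tr}A(t)=0$, the terms of $W_n(t)$ with $a=b$ add up to

$$n^{-1/2}\sum_aA_{aa}(t)(\xi_a\xi_a^T-I).$$

By a), each $A_{aa}(t)$ is distributed as $p_n(t)-[nt]/n$. Applying (3.1) given $O_n$, we see that every entry of the displayed matrix has second moment at most

$$\frac Kn\sum_a\mathsf EA_{aa}(t)^2=K\,\mathsf E\Big(p_n(t)-\frac{[nt]}n\Big)^2.$$

This tends to zero by b) and bounded convergence. The same bound holds for $B_n(t)$, because the $g_a$ are independent. So for fixed $t$ the diagonal terms may be dropped from both sums in (3.3).

*The off-diagonal terms.* Fix times $t_1,\dots,t_q$ and symmetric $m\times m$ matrices $C_1,\dots,C_q$. Define

$$H_{ab}=\sum_lA_{ab}(t_l)C_l,\qquad f(z_1,\dots,z_n)=\frac1{\sqrt n}\sum_{a\ne b}z_a^TH_{ab}z_b\quad(z_a\in\mathbb R^m).$$

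Then $H_{ab}=H_{ba}=H_{ab}^T$. Also $\sum_b|H_{ab}|^2\le K$ for every $a$, since the rows of $A(t)$ have length at most 1. For $0\le a\le n$ let

$$f_a=f(\xi_1,\dots,\xi_a,g_{a+1},\dots,g_n).$$

Up to the diagonal terms, $f_n$ is $\sum_l\operatorname{tr}C_lW_n(t_l)$ and $f_0$ is $\sum_l\operatorname{tr}C_lB_n(t_l)$. As the $C_l$ are arbitrary, it suffices to prove that $\mathsf Ee^{if_n}-\mathsf Ee^{if_0}\to0$.

Let $\mathcal F_a$ be generated by $O_n$, the pairs $(\pi(b),\epsilon_b)$ with $b<a$, and the $g_b$ with $b>a$. The function $f$ is affine in each argument, so

$$f_a=\gamma_a+\frac{h_a^T\xi_a}{\sqrt n},\qquad f_{a-1}=\gamma_a+\frac{h_a^Tg_a}{\sqrt n},\qquad h_a=2\sum_{b<a}H_{ab}\xi_b+2\sum_{b>a}H_{ab}g_b,$$

where $\gamma_a$ and $h_a$ are $\mathcal F_a$-measurable. Lemma 3.1, applied to each entry of $h_a$ given $O_n$, shows that $\mathsf E|h_a|^4\le K$ uniformly in $a$.

Given $\mathcal F_a$, both $g_a$ and $\xi_a$ are symmetric. The first has covariance matrix $I$. Since $\pi(a)$ is uniform among the indices not yet used, the second has covariance matrix

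$$\Sigma_a=\frac1{n-a+1}\sum_{b\ge a}\xi_b\xi_b^T.$$

By (3.1), $\mathsf E|\Sigma_a-I|^2\le K/(n-a+1)$.

Now condition on $\mathcal F_a$. The sine terms vanish by symmetry, and $|\cos x-1+x^2/2|\le x^4/24$. Therefore

$$\begin{aligned}
|\mathsf Ee^{if_a}-\mathsf Ee^{if_{a-1}}|
&\le\mathsf E\left|\mathsf E\Big(\cos\frac{h_a^T\xi_a}{\sqrt n}-\cos\frac{h_a^Tg_a}{\sqrt n}\,\Big|\,\mathcal F_a\Big)\right|\\
&\le\frac1{2n}\mathsf E\big|h_a^T(\Sigma_a-I)h_a\big|+\frac K{n^2}\mathsf E|h_a|^4\\
&\le\frac K{n\sqrt{n-a+1}},
\end{aligned}$$

the last step by the Cauchy–Schwarz inequality. Summing over $a$ gives $|\mathsf Ee^{if_n}-\mathsf Ee^{if_0}|\le K/\sqrt n$. Thus the joint finite dimensional distributions of the coordinates of $W_n$ converge to those of independent Brownian bridges.

*Tightness.* For integers $0\le i<j\le n$,

$$\operatorname{tr}\big(A(j/n)-A(i/n)\big)^2=(j-i)\Big(1-\frac{j-i}n\Big)\le j-i.$$

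So (3.2), applied given $O_n$, yields for each coordinate $w_n$ of $W_n$

$$\mathsf E|w_n(j/n)-w_n(i/n)|^4\le K\Big(\frac{j-i}n\Big)^2.\tag{3.4}$$

Let $\tilde w_n$ interpolate $w_n$ linearly between the points $i/n$. By (3.4) and Minkowski's inequality, $\tilde w_n$ satisfies the hypothesis of (B). Moreover

$$\mathsf E\sup_t|\tilde w_n(t)-w_n(t)|^4\le\sum_{i=1}^n\mathsf E\big|w_n(\tfrac in)-w_n(\tfrac{i-1}n)\big|^4\le\frac Kn.$$

The interpolated coordinates are therefore jointly tight and have the required finite dimensional limits. They converge jointly to independent Brownian bridges, and by the last bound so do the coordinates of $W_n$. $\square$

It remains to check the two hypotheses for $M_n$.

**Theorem 3.2.** *If $v_{11}$ is symmetric with variance 1, the eigenvector matrix $O_n$ of $M_n$ satisfies* a) *and* b).

*Proof of* a). For a signed permutation matrix $Q$ we have $QV_n\sim V_n$, and hence $QM_nQ^T\sim M_n$. Multiplication by $Q$ carries uniform bases of the eigenspaces of $M_n$ to uniform bases of the eigenspaces of $QM_nQ^T$. Therefore $QO_n\sim O_n$.

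*Proof of* b). Consider the distribution function

$$\hat F_n(x)=p_n(F_n(x))=\sum_{\lambda_i\le x}(O_n)_{1i}^2.$$

We first show that

$$\hat F_n(x)\to F_y(x)\quad\text{in probability, for every }x>0.\tag{3.5}$$

With a finite fourth moment this is known ([3], Theorem 1), and it also enters the tightness proof in [14]. We prove it by a martingale estimate of the kind used in [3].

Fix $u>0$ and let $R=(M_n+uI)^{-1}$, so that $R_{11}=\int(x+u)^{-1}d\hat F_n(x)$. By permutation invariance and (C),

$$\mathsf ER_{11}=\frac1n\mathsf E\operatorname{tr}R\to\int\frac{dF_y(x)}{x+u}.\tag{3.6}$$

Let $\mathbf v_j$ be the $j$-th column of $V_n$, let $R^{(j)}=(M_n-\frac1s\mathbf v_j\mathbf v_j^T+uI)^{-1}$, and put $Z_j=\sum_aR^{(j)}_{1a}v_{aj}$. The formula for the inverse of a rank one perturbation gives

$$\Delta_j\equiv R^{(j)}_{11}-R_{11}=\frac{Z_j^2}{s+\mathbf v_j^TR^{(j)}\mathbf v_j},\qquad 0\le\Delta_j\le\min\Big(\frac1u,\frac{Z_j^2}s\Big).$$

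Let $\mathsf E_j$ denote expectation given the first $j$ columns. Since $R^{(j)}$ does not involve $\mathbf v_j$,

$$\operatorname{Var}R_{11}=\sum_{j=1}^s\mathsf E\big((\mathsf E_j-\mathsf E_{j-1})\Delta_j\big)^2\le s\,\mathsf E\Delta_1^2.$$

For $\kappa>0$ write $Z_1=Z'+Z''$, where $Z'$ collects the terms with $|v_{a1}|\le\kappa$. Conditioning on $R^{(1)}$, whose rows have length at most $1/u$, and using Lemma 3.1, we get

$$\mathsf E(Z')^4\le9\kappa^4u^{-4},\qquad\mathsf E(Z'')^2\le u^{-2}\,\mathsf E\big(v_{11}^2;|v_{11}|>\kappa\big).$$

If $|Z'|\ge|Z''|$ then $\Delta_1^2\le16(Z')^4/s^2$, and otherwise $\Delta_1^2\le4(Z'')^2/(us)$. Hence

$$\operatorname{Var}R_{11}\le\frac{144\kappa^4}{u^4s}+\frac4{u^3}\mathsf E\big(v_{11}^2;|v_{11}|>\kappa\big).$$

Letting $n\to\infty$ and then $\kappa\to\infty$, we find that $R_{11}$ converges in probability to the limit in (3.6).

Any subsequence has a further subsequence along which this convergence holds almost surely for all rational $u>0$. Along it, every vague limit of $\hat F_n$ has the Stieltjes transform of $F_y$, and so equals $F_y$. This proves (3.5).

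Put $t_0=F_y(0)$ and let $t_0<t<1$. Choose $x_1,x_2>0$ with $F_y(x_1)<t<F_y(x_2)$. By (C) and the monotonicity of $p_n$, with probability tending to one

$$\hat F_n(x_1)\le p_n(t)\le\hat F_n(x_2).$$

By continuity, $F_y(x_1)$ and $F_y(x_2)$ can be taken arbitrarily close to $t$, so (3.5) gives $p_n(t)\to t$ in probability. This settles the case $y\le1$.

Suppose $y>1$, and let $N=n-s$, so that $N/n\to t_0$. By a), $\mathsf Ep_n(t)=[nt]/n$. Monotonicity then gives $\mathsf E|p_n(t)-p_n(t')|\le|t-t'|+1/n$. Taking $t'$ slightly larger than $t_0$, we see that $p_n(t_0)$ and $p_n(N/n)$ both tend to $t_0$ in probability.

Finally let $t<t_0$. The first $N$ columns of $O_n$ belong to the uniformly chosen basis of the null space of $M_n$, so the distribution of $((O_n)_{11},\dots,(O_n)_{1N})$ is orthogonally invariant. With $\zeta_i$ i.i.d. $N(0,1)$ and independent of $O_n$, we have for large $n$

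$$p_n(t)\sim p_n(N/n)\,\frac{\sum_{i\le nt}\zeta_i^2}{\sum_{i\le N}\zeta_i^2}.$$

By the law of large numbers the right side tends in probability to $t_0\cdot t/t_0=t$. $\square$

Theorems 3.1 and 3.2 together prove Theorem 1.3.
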